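\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{slashed}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quarter}{\tfrac{1}{4}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ODD}{\mathbf{O}(D,D)}
\newcommand{\To}{T_{\scriptscriptstyle{(0)}}}
\newcommand{\bppn}{\beta_{\rm PPN}}
\newcommand{\gppn}{\gamma_{\rm PPN}}
\newcommand{\oBD}{\omega_{\rm BD}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Ds}{\slashed{D}}

\begin{document}

\title{Post-Newtonian Virial Bounds on the Closed String Massless Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We bound the Eddington--Robertson--Schiff parameters of regular stationary stars in Double Field Theory, non-perturbatively and without spherical symmetry. We show that $\bppn=1$ needs no energy condition, and that the pressure drops out of $\gppn$ up to an explicit error proportional to the gravitational potential. For static spherical stars with particle-like sources we find the optimal bound on $\gppn$ in terms of the central redshift $z$: the value $\gppn=1$ requires $z\geq2$. Isotropic pressure gives $\gppn\leq3/4$ at any redshift. Hence an ultrarelativistic equation of state with a suppressed gluon condensate cannot produce $\gppn\simeq1$ in a weakly gravitating star.
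\end{abstract}

\maketitle

\textit{Introduction.}---How much pressure can a star hold? In General Relativity (GR) a distant observer need not ask, since the monopole field knows only the mass. In Double Field Theory (DFT)~\cite{Siegel,HullZwiebach,ParkReview} the answer bears directly on the solar system tests. There the metric, the $H$-flux and the dilaton are all gravitational, and obey the $\ODD$-symmetric Einstein equations~\cite{Angus},
\be
\begin{aligned}
R_{\mu\nu}+2\nabla_{\mu}\partial_{\nu}\phi-\quarter H_{\mu\rho\sigma}H_{\nu}{}^{\rho\sigma}&=K_{(\mu\nu)}\,,\\
\half e^{2\phi}\nabla^{\rho}\big(e^{-2\phi}H_{\rho\mu\nu}\big)&=K_{[\mu\nu]}\,,\\
R+4\Box\phi-4(\partial\phi)^{2}-\tfrac{1}{12}H_{\lambda\mu\nu}H^{\lambda\mu\nu}&=\To\,,
\end{aligned}
\label{EDFE}
\ee
with $\rd H=0$ and the integral measure $e^{-2d}=e^{-2\phi}\sqrt{-g}$. Point particles have $\To=0$, while gauge bosons have $\To=\quarter{\rm Tr}(F_{\mu\nu}F^{\mu\nu})$.

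For static spherical stars in ${D=4}$, Choi and Park~\cite{ChoiPark} obtained the parametrised post Newtonian (PPN) values
\be
\bppn=1\,,\qquad \gppn=3w_{K}-w_{T}+\delta_{H}\,.
\label{CP}
\ee
Here $3w_{K}$, $w_{T}$ and $\delta_{H}$ are the integrals of $K_{i}{}^{i}$, $\To$ and $\frac{1}{6}H_{ijk}H^{ijk}$ over the star, divided by that of $-K_{t}{}^{t}$. They regarded these parameters as unrestricted by the field equations. They then proposed that the Cassini result, $\gppn-1=(2.1\pm2.3)\times10^{-5}$~\cite{Cassini}, reflects ultrarelativistic matter inside baryons, with $w_{K}\simeq\frac{1}{3}$ and $w_{T}\simeq0$. Nguyen and Chauvineau~\cite{NC1,NC2} later expressed $\gppn$ of a spherical Brans--Dicke star exactly in terms of the ratio $\Theta$ of its total pressure to its energy, and likewise noted that $\gppn\to1$ as $\Theta\to1$. Recently this ratio has been evaluated numerically for polytropes~\cite{Chehab}. None of these works determines which values a star can attain.

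A restriction is to be expected. In flat spacetime the total stress vanishes by the von Laue condition~\cite{Laue}, and in the post Newtonian expansion the scalar charge of a fluid body is corrected only by its binding energy~\cite{Eardley,DEF}. However, that expansion presupposes small pressure, which is the very point at issue. Exact virial identities~\cite{Beig,GB} avoid this assumption but contain nonlinear terms of indefinite sign, and it was argued in \cite{ChoiPark} that one such term invalidates the Newtonian estimate.

In this Letter we bring the nonlinear terms under control. We first extend (\ref{CP}) to rotating stars of arbitrary shape and topology. We then prove the inequality (\ref{MAIN}), which removes $w_{K}$ altogether and in the setting of (\ref{CP}) reads $\gppn\simeq\half w_{T}+\quarter\delta_{H}$, with an explicit error. For static spherical stars with particle-like sources we go further and obtain, at any field strength, the optimal redshift bound~(\ref{SHARP}) and the universal bound~(\ref{FLUID}). To the best of our knowledge all three inequalities are new. The formula (\ref{CP}) stands, but its proposed application to the Sun does not.\vspace{5pt}

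\textit{Stationary Double Field Theory.}---By a ``star'' we mean a smooth time-independent solution of (\ref{EDFE}) on $\mathbb{R}\times\Sigma$,
\be
\rd s^{2}=-e^{2U}(\rd t+\cA_{i}\rd x^{i})^{2}+h_{ij}\rd x^{i}\rd x^{j}\,,
\label{metric}
\ee
where $\Sigma$ is connected, oriented, without boundary, and consists of a compact set and one asymptotically flat end. We put $G_{\rm N}=1$ and $f=2\phi-U$, so that $e^{-2d}=e^{-f}\sqrt{h}$. At large radius we postulate the PPN behaviour,
\be
\begin{aligned}
U&=-M/r+O(r^{-2})\,,\quad f=f_{1}/r+O(r^{-2})\,,\\
h_{ij}&=(1+2\gppn M/r)\delta_{ij}+O(r^{-2})\,,\\
H_{tij}&=Q\,\epsilon_{ijk}x^{k}/r^{3}+O(r^{-3})\,,
\end{aligned}
\label{falloff}
\ee
together with $M>0$, $\cA_{i}=O(r^{-2})$, $H_{ijk}=O(r^{-3})$ and $K_{\mu\nu},\To=O(r^{-5})$. Each derivative lowers the order by one. As usual, $\bppn$ is read off from $-g_{tt}=1-2M/r+2\bppn M^{2}/r^{2}+\cdots$ about the centre of mass. The largest redshift, $z$, is defined by $1+z=\sup e^{-U}$.

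We use the coframe $\{e^{0}=e^{U}(\rd t+\cA),\,\rd x^{i}\}$ and write
\[
\cF=e^{U}\rd\cA\,,\qquad H=e^{0}\wedge\cH+\chi\,{\rm vol}_{h}\,,
\]
with $\cF^{2}=\cF_{ij}\cF^{ij}$ and $\cH^{2}=\cH_{ij}\cH^{ij}$. With spatial derivatives and contractions referring to $h_{ij}$, the standard stationary decomposition~\cite{LL} is
\[
\begin{aligned}
R_{00}&=\nabla^{2}U+\partial_{i}U\partial^{i}U+\quarter\cF^{2}\,,\\
R_{ij}&=R_{ij}(h)-\nabla_{i}\partial_{j}U-\partial_{i}U\partial_{j}U+\half\cF_{ik}\cF_{j}{}^{k}\,,
\end{aligned}
\]
and the $00$ component of the Hessian of $\phi$ is $-\partial_{i}U\partial^{i}\phi$. In terms of $\Delta_{f}=\nabla^{2}-\partial^{i}f\partial_{i}$, the trace of the first line of (\ref{EDFE}) minus the third gives
\[
-2\Delta_{f}\phi=K_{\mu}{}^{\mu}-\To+\chi^{2}-\half\cH^{2}\,.
\]
Therefore (\ref{EDFE}) implies
\be
\begin{gathered}
\Delta_{f}U=\mu\,,\qquad -\Delta_{f}f=\sigma\,,\\
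R_{ij}(h)+\nabla_{i}\partial_{j}f=\partial_{i}U\partial_{j}U+S_{ij}\,,
\end{gathered}
\label{reduced}
\ee
where the effective sources are
\be
\begin{aligned}
\mu&=K_{00}+\quarter(\cH^{2}-\cF^{2})\,,\\
\sigma&=K_{i}{}^{i}-\To+\chi^{2}-\quarter(\cH^{2}+\cF^{2})\,,\\
S_{ij}&=K_{(ij)}+\half\big(\chi^{2}h_{ij}-\cH_{ik}\cH_{j}{}^{k}-\cF_{ik}\cF_{j}{}^{k}\big)\,.
\end{aligned}
\label{sources}
\ee
A central role is played by a combination from which $K_{\mu\nu}$ cancels,
\be
\theta\equiv S_{i}{}^{i}-\sigma=\To+\tfrac{1}{12}H_{\lambda\mu\nu}H^{\lambda\mu\nu}-\quarter\cF^{2}\,.
\label{theta}
\ee

We now pass to the three-dimensional Einstein frame, $q_{ij}=e^{-2f}h_{ij}$. Its Laplacian is $\Delta=e^{2f}\Delta_{f}$ and its Ricci tensor is $R_{ij}(h)+\nabla_{i}\partial_{j}f+\partial_{i}f\partial_{j}f+h_{ij}\Delta_{f}f$. Henceforth curvatures, covariant derivatives, norms and unmarked integrals refer to $q_{ij}$. The system (\ref{reduced}) becomes
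\be
\begin{gathered}
\Delta U=e^{2f}\mu\,,\qquad-\Delta f=e^{2f}\sigma\,,\\
G_{ij}=P_{ij}+\sum_{X=U,f}\big(\partial_{i}X\partial_{j}X-\half q_{ij}|\partial X|^{2}\big)\,,
\end{gathered}
\label{system}
\ee
where the stress $P_{ij}=S_{ij}-\half\theta h_{ij}$ has the trace $h^{ij}P_{ij}=\sigma-\half\theta$.\vspace{5pt}

\textit{${\bppn=1}$ from regularity.}---Since $H$ is closed and time-independent, $H_{tij}$ is a closed two-form on $\Sigma$. A large sphere bounds a compact region, so Stokes' theorem gives ${Q=0}$. All the sources in (\ref{sources}) are then $O(r^{-5})$, and $G_{ij}=O(r^{-4})$. On the other hand, $q_{ij}=[1+2(\gppn M-f_{1})/r]\delta_{ij}+O(r^{-2})$ has curvature of order $r^{-3}$ unless the $1/r$ term vanishes. Hence
\be
f_{1}=\gppn M\,,\qquad q_{ij}=\delta_{ij}+O(r^{-2})\,.
\label{massless}
\ee
In particular $q_{ij}$ has zero ADM mass, as in GR~\cite{Beig}.

It follows that the flat Laplacian of $U$ is $O(r^{-5})$. Thus $U$ equals $-M/r$ plus a dipole, up to $O(r^{-3}\ln r)$. A translation removes the dipole, and expanding $-g_{tt}=e^{2U}$ we find ${\bppn=1}$. No energy condition has entered.

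Let us define the average
\be
\langle X\rangle=\frac{1}{4\pi M}\int\rd^{3}x\,e^{-2d}X=\frac{1}{4\pi M}\int e^{2f}X\,.
\ee
The Gauss laws in (\ref{system}) give $\langle\mu\rangle=1$ and $\langle\sigma\rangle=\gppn$, which extends (\ref{CP}) to all stationary stars.\footnote{With indices summed freely, the coefficient of the electric flux in $\mu$ is half of that in Eq.~(20) of \cite{ChoiPark}. Ours reproduces the relation $\bppn-1=Q^{2}/4M^{2}$ found there for the outer geometry. The difference is immaterial for spherical stars, whose electric flux vanishes.} Integrating the trace of the last equation in (\ref{system}), we further obtain a virial identity (\textit{cf.}~\cite{GB}),
\be
\gppn-\half\langle\theta\rangle=\frac{1}{8\pi M}\int\big(|\partial U|^{2}+|\partial f|^{2}-R\big)\,.
\label{virial}
\ee
Pointwise, $R$ is as large as the pressure. Our task is to show that its integral is nevertheless of second order.\vspace{5pt}

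\textit{${\gppn\simeq\half\langle\theta\rangle}$ from a Witten spinor.}---Let $\cG=(-\Delta)^{-1}$ be the Green operator with decay at infinity, whose kernel is positive and symmetric. Let $\|\cdot\|$ denote the sum of the absolute eigenvalues of a symmetric tensor. We measure the strength of the sources by
\be
\begin{gathered}
\bar\rho=\max\big\{e^{2f}|\mu|\,,\;e^{2f}|\sigma|\,,\;\|P\|\big\}\,,\\
\bar M=\frac{1}{4\pi}\int\bar\rho\,,\qquad\eta=\sup\cG[\bar\rho]\,.
\end{gathered}
\label{eta}
\ee
These are the mass and the deepest potential that result when all energies and stresses are counted as positive. We claim that \textit{every star with $\eta\leq\frac{1}{25}$ satisfies}
\be
\big|\gppn-\half\langle\theta\rangle\big|\leq4\eta\,\bar M/M\,.
\label{MAIN}
\ee
The stresses may be relativistic, anisotropic and of either sign. They may also vary on arbitrarily short scales, since no derivative of them appears in (\ref{eta}). The left side equals $|\langle h^{ij}P_{ij}\rangle|\leq\bar M/M$, so with $25$ in place of $4$ the inequality holds for every $\eta$. The proof takes four steps.

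\textit{i) Size of the curvature.} From (\ref{system}) we have $|U|\leq\eta$. Since $|\partial U|^{2}=\half\Delta U^{2}-U\Delta U$, it follows that
\be
\cG\big[|\partial U|^{2}\big]\leq\eta^{2}\,,\qquad\int|\partial U|^{2}\leq4\pi\eta\bar M\,,
\label{gradient}
\ee
and the same holds for $f$. Put $W=\|G\|$. Then (\ref{system}) gives $W\leq\|P\|+\frac{3}{2}(|\partial U|^{2}+|\partial f|^{2})$, and so
\be
\begin{gathered}
\lambda\equiv\sup\cG[W]\leq\eta(1+3\eta)\leq0.0448\,,\\
\int W\leq4\pi\bar M(1+3\eta)\,.
\end{gathered}
\label{lambda}
\ee
In three dimensions the curvature operator is diagonal in an eigenframe of $G_{ij}$, and the sectional curvatures $k_{1},k_{2},k_{3}$ of that frame are the eigenvalues of $-G_{ij}$. Thus $W=\sum|k_{a}|$, $R=2\sum k_{a}$ and $|{\rm Ric}|^{2}=\sum k_{a}^{2}+(\sum k_{a})^{2}$, whence
\be
|R|\leq2W\,,\qquad|{\rm Ric}|\leq\sqrt{2}\,W\,.
\label{RW}
\ee

\textit{ii) Inversion of the Dirac operator.} An oriented three-manifold is spin. Let $\Ds=c^{i}\nabla_{i}$, with $\{c^{i},c^{j}\}=-2q^{ij}$, act either on spinors or on spinor-valued one-forms. The Lichnerowicz formula~\cite{LM} reads $\Ds^{2}=\nabla^{\dagger}\nabla+\cR$. On spinors $\cR=R/4$. On spinor-valued one-forms there is the additional term $\sum_{i<j}c^{i}c^{j}[\nabla_{i},\nabla_{j}]$, with the commutator acting on the one-form index. In the above frame its three summands have norms $|k_{a}|$. Hence $|\cR|\leq\nu W$, with $\nu=\frac{1}{2}$ and $\nu=\frac{3}{2}$ respectively.

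We may suppose $W\not\equiv0$, for otherwise $R=0$ and (\ref{gradient}) suffices. Then $u=\cG[W]$ lies in $(0,\lambda]$, and any real function $\xi$ of compact support obeys
\[
0\leq\int|\partial\xi-\xi\,\partial\ln u|^{2}=\int\big(|\partial\xi|^{2}-\xi^{2}W/u\big)\,.
\]
With Kato's inequality, $|\partial|\xi||\leq|\nabla\xi|$, this gives for compactly supported fields of either kind
\be
\int|\Ds\xi|^{2}\geq(1-\nu\lambda)\int|\nabla\xi|^{2}\,.
\label{coercive}
\ee

There are two consequences. First, a square-integrable solution of $\Ds\xi=0$ vanishes. Indeed, applying (\ref{coercive}) to $\xi$ cut off at larger and larger radii gives $\nabla\xi=0$, and the volume is infinite. Second, by the Lax--Milgram theorem and the Sobolev inequality, $\Ds^{2}\xi=J$ has a solution with $\nabla\xi\in L^{2}$ and $\xi\in L^{6}$ for any smooth $J=O(r^{-4})$. By local elliptic estimates this solution is smooth and tends to zero at infinity. It satisfies $-\Delta|\xi|\leq|J|+\nu W|\xi|$ weakly, so the maximum principle gives $|\xi|\leq\cG[\,|J|+\nu W|\xi|\,]$. Therefore $\xi=O(r^{-1})$, which by elliptic estimates gives $\nabla\xi=O(r^{-2})$, and
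\be
\sup|\xi|\leq\frac{\sup\cG[\,|J|\,]}{1-\nu\lambda}\,.
\label{sup}
\ee

\textit{iii) The spinor and its gradient.} Take a smooth spinor $\psi_{0}$ which is constant and of unit length in the asymptotic frame. By (\ref{massless}), $\Ds^{2}\psi_{0}=O(r^{-4})$. Solve $\Ds^{2}\xi=-\Ds^{2}\psi_{0}$ and put $\psi=\psi_{0}+\xi$. Then $\Ds\psi$ is square-integrable and annihilated by $\Ds$, so that $\Ds\psi=0$. From $-\Delta|\psi|\leq\half W|\psi|$ and $|\psi|\to1$ we get
\be
\Psi\equiv\sup|\psi|\leq(1-\lambda/2)^{-1}\,.
\ee
For such a spinor, Witten's identity~\cite{Witten,ParkerTaubes} equates $\int(4|\nabla\psi|^{2}+R|\psi|^{2})$ to $16\pi$ times the ADM mass, whatever the sign of $R$. In view of (\ref{massless}),
\be
\int R|\psi|^{2}=-4\int|\nabla\psi|^{2}\,.
\label{WittenId}
\ee

We need an \textit{upper} bound on the gradient. Second derivatives of $\psi$ were used in \cite{BrayFinster} to estimate the curvature by the mass; here we differentiate the Dirac equation for the opposite purpose. The Ricci identity for spinors gives $\Ds(\nabla\psi)=J$, where $J_{j}=\half R_{jk}c^{k}\psi$ up to a conventional sign. By (\ref{RW}),
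\[
|J|=\half|{\rm Ric}|\,|\psi|\leq\Psi W/\sqrt{2}\,.
\]
Let $\zeta$ be the solution of $\Ds^{2}\zeta=J$ supplied by step \textit{ii)}. The difference $\nabla\psi-\Ds\zeta$ is square-integrable and annihilated by $\Ds$, and so it vanishes. Using (\ref{sup}) with $\nu=\frac{3}{2}$,
\be
\int|\nabla\psi|^{2}=\int\zeta^{\dagger}J\leq\frac{\lambda\Psi^{2}}{2-3\lambda}\int W\,.
\label{gradpsi}
\ee

\textit{iv) Removal of the spinor.} Since $\Delta|\psi|^{2}=2|\nabla\psi|^{2}+\half R|\psi|^{2}$, we have $1-|\psi|^{2}=\cG[\,2|\nabla\psi|^{2}+\half R|\psi|^{2}]$. We multiply this by $R$, integrate using the symmetry of $\cG$, and add (\ref{WittenId}). With $v=\cG[R]$, the outcome is
\be
\int R=\int\Big[(2v-4)|\nabla\psi|^{2}+\half vR|\psi|^{2}\Big]\,.
\ee
As $|v|\leq2\lambda$, (\ref{RW}) and (\ref{gradpsi}) yield
\be
\Big|\int R\,\Big|\leq\frac{2\lambda}{(1-\lambda/2)^{2}}\Big[1+\frac{2+2\lambda}{2-3\lambda}\Big]\int W\,.
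\label{totalR}
\ee
For $\lambda\leq0.0448$ the coefficient of $\int W$ is at most $\frac{9}{2}\lambda$. Then (\ref{lambda}) gives
\[
\Big|\int R\,\Big|\leq\tfrac{9}{2}(1.12)^{2}\times4\pi\eta\bar M\leq24\pi\eta\bar M\,.
\]
By (\ref{gradient}) the two gradient terms in (\ref{virial}) add at most $8\pi\eta\bar M$. This proves (\ref{MAIN}).

As an example, consider a static gas of point particles, of any shape and with any velocities. It has $\To=H=0$, $K_{ij}\geq0$ and $K_{i}{}^{i}\leq K_{00}$. Thus $\theta=0$, $\bar M=M$ and $\eta=\ln(1+z)$, so that $0\leq\gamma\leq4\eta$ for $\eta\leq\frac{1}{25}$. Here and below $\gamma$ abbreviates $\gppn$. Moreover $\int\|P\|=4\pi\gamma M$ and $\int|\partial f|^{2}\leq4\pi\eta\gamma M$. Inserting these into (\ref{virial}) and (\ref{totalR}), we find
\[
2\gamma\leq(1+\gamma)\eta+5.04\,\eta\big[\gamma+\tfrac{3}{2}(1+\gamma)\eta\big]\,,
\]
and using $\gamma\leq4\eta\leq0.16$ on the right,
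\be
\gppn\leq\half\ln(1+z)+17\ln^{2}(1+z)\,.
\label{gas}
\ee
The same coefficient $\half$ reappears in the optimal spherical bound, to which we now turn.\vspace{5pt}

\textit{Optimal bound on $\gppn$ from the central redshift.}---Let the star be static and spherical with a regular centre, and let its sources be particle-like in the sense that
\be
\To=0\,,\qquad H=0\,,\qquad0\leq K_{i}{}^{i}\leq K_{00}\,.
\label{class}
\ee
The individual pressures may have either sign. Then $0\leq\gamma\leq1$, the redshift is largest at the centre, and we shall show that \textit{at any field strength}
\be
\ln(1+z)\geq\sqrt{\frac{8}{1+\gamma^{2}}}\;{\rm artanh}\frac{\gamma}{\sqrt{2+2\gamma^{2}}}\,,
\label{SHARP}
\ee
\textit{and that for each $\gamma$ this is the best bound in the class~(\ref{class}).}

Write $q=\rd\ell^{2}+\varrho(\ell)^{2}\rd\Omega^{2}$, let a prime denote $\rd/\rd\ell$, and introduce
\[
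\begin{gathered}
x=\varrho U'\,,\quad y=-\varrho f'\,,\quad b=\varrho'-1\,,\quad E=\half(x^{2}+y^{2})\,,\\
(n_{0},n_{r},n_{\perp})=\varrho^{2}e^{2f}\big(K_{00},K_{\ell}{}^{\ell},K_{\vartheta}{}^{\vartheta}\big)\,.
\end{gathered}
\]
All of these are $O(\ell^{2})$ at the centre. The radial and tangential eigenvalues of $G_{ij}$ are $(\varrho'^{2}-1)/\varrho^{2}$ and $\varrho''/\varrho$, so that (\ref{system}) reads
\be
\begin{aligned}
(\varrho x)'&=n_{0}\,,&\quad(\varrho y)'&=n_{r}+2n_{\perp}\,,\\
2b+b^{2}&=n_{r}+E\,,&\quad\varrho b'&=n_{\perp}-E\,.
\end{aligned}
\label{ODE}
\ee
In the present case these four equations are equivalent to (\ref{EDFE}). Differentiating the third gives the conservation law,
\be
\varrho n_{r}'=2\varrho'n_{\perp}-xn_{0}-y(n_{r}+2n_{\perp})\,.
\label{conservation}
\ee

By (\ref{class}), the enclosed charges $m=\varrho x$ and $k=\varrho y$ grow monotonically from zero to $M$ and $\gamma M$, with $k\leq m$. Consider $Y=\varrho(y-2b)$. It vanishes at the centre and tends to $\gamma M$ at infinity, where $b=O(r^{-2})$. The sources cancel from its derivative:
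\be
Y'=E-b^{2}\,.
\label{Yprime}
\ee
As $E\geq y^{2}$, we have $Y'\geq y^{2}-4b^{2}=Y(y+2b)/\varrho$. The coefficient of $Y$ is integrable at the centre, and hence
\be
Y\geq0\,,\qquad\textit{i.e.}\qquad y\geq2b\,.
\label{y2b}
\ee
In a central cavity, where $m=0$, (\ref{Yprime}) and (\ref{y2b}) force $Y=0$. Elsewhere we may use $U$ as the coordinate, since $U'=m/\varrho^{2}>0$. Eliminating $b=(k-Y)/2\varrho$,
\be
\frac{\rd Y}{\rd U}=\frac{m}{2}+\frac{2k^{2}-(k-Y)^{2}}{4m}\,.
\ee
The right side is non-decreasing in $m$ for $m\geq k$. It is also non-decreasing in $k$, with the derivative $(k+Y)/2m$. Raising first $m$ to $M$ and then $k$ to $\gamma M$, we arrive at a Riccati inequality,
\be
\frac{\rd Y}{\rd U}\leq\frac{2(1+\gamma^{2})M^{2}-(\gamma M-Y)^{2}}{4M}\,.
\label{Riccati}
\ee
We integrate it from the centre until $Y$ first reaches $\gamma M$, possibly at infinity. With $Y=\gamma M(1-\tau)$ and $U\leq0$,
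\be
\ln(1+z)\geq\int_{0}^{1}\frac{4\gamma\,\rd\tau}{2+\gamma^{2}(2-\tau^{2})}\,,
\label{integral}
\ee
which is (\ref{SHARP}). The integral is $2\gamma+O(\gamma^{3})$ for small $\gamma$, in accord with (\ref{gas}). Replacing $\gamma^{2}$ by $1$ in the denominator gives the simpler statement
\be
\gppn\leq\frac{\ln(1+z)}{\ln3}\,.
\label{log3}
\ee
In particular, $\gppn=1$ requires $z\geq2$.

To see that (\ref{SHARP}) is optimal, fix $M$ and $0<\gamma\leq1$. Let $m$ be a smooth monotonic step from $0$ to $M$ across $[\ell_{0},\ell_{0}+\epsilon]$, of fixed shape, and put $k=\gamma m$. Starting from flat space at $\ell\leq\ell_{0}$, solve $\varrho'=1+(k-Y)/2\varrho$ together with (\ref{Yprime}), and read off the sources from (\ref{ODE}). Then $n_{r}+2n_{\perp}=\gamma n_{0}$, so that (\ref{class}) holds. At the outer edge $Y=O(\epsilon)$ and $\varrho=\ell_{0}+O(\epsilon)$, and hence
\[
n_{r}=b_{0}\big[2-(1+2/\gamma^{2})b_{0}\big]+O(\epsilon)\,,\quad b_{0}=\gamma M/2\ell_{0}\,.
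\]
The leading term changes sign at $b_{0}=2\gamma^{2}/(2+\gamma^{2})$. For small $\epsilon$ we can therefore choose $\ell_{0}$ nearby such that $n_{r}$ vanishes at the edge. Outside, (\ref{conservation}) reduces to $(\varrho n_{r})'=0$, so the exterior is the asymptotically flat vacuum. There (\ref{Riccati}) is an equality, while $U$ and $Y$ change only by $O(\epsilon)$ across the shell. These smooth stars saturate (\ref{SHARP}) as $\epsilon\to0$.

Thin shells also saturate Andr\'{e}asson's extension~\cite{Andreasson} of the Buchdahl bound~\cite{Buchdahl}. Those results, like their scalar-tensor counterpart~\cite{Tsuchida}, limit the compactness from above. In contrast, (\ref{SHARP}) limits the redshift from below.\vspace{5pt}

\textit{${\gppn\leq3/4}$ from isotropic pressure.}---If the pressure is isotropic, $n_{r}=n_{\perp}\equiv n$, then no redshift is large enough. \textit{Every static spherical perfect fluid star in the class (\ref{class}), i.e.~with $0\leq3p\leq\rho$, satisfies}
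\be
\gppn\leq\tfrac{3}{4}\,.
\label{FLUID}
\ee
Neither an equation of state nor a monotonic density is assumed. We use a phase-plane argument, in the spirit of \cite{Bondi,KS}.

By (\ref{conservation}), $n/\varrho^{2}$ is non-increasing. Either it vanishes identically and $\gamma=0$, or it is positive at the centre, as we now suppose. Let a dot denote $\varrho\,\rd/\rd\ell$ and put $A=2b+b^{2}$. From (\ref{ODE}) and $E\geq y^{2}$,
\be
\begin{gathered}
\dot y=3n-(1+b)y\,,\qquad\dot b=2n-A\,,\\
0\leq n\leq A-y^{2}\,.
\end{gathered}
\label{plane}
\ee
Away from the centre $y$ and $A$ are positive, and hence so is $b$. We establish four inequalities in turn. Each holds near the centre. Wherever it fails, the flow does not increase the violation, and so it can never fail.

\textit{i)} $y\geq3b-\frac{1}{5}$. Otherwise (\ref{y2b}) would give $b>\frac{1}{5}$ and $3y\geq6b>1+b$, so that $\dot y-3\dot b\geq y(3y-1-b)>0$.

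\textit{ii)} $b\leq\frac{1}{4}$. For larger $b$, step \textit{i)} would give
\[
\dot b\leq A-2y^{2}\leq-17b^{2}+\tfrac{22}{5}b-\tfrac{2}{25}<0\,.
\]

\textit{iii)} $y\leq\frac{4}{7}$. We have $\dot y\leq3A-3y^{2}-(1+b)y$, and the right side increases with $b$ because $y\leq\sqrt{A}\leq\frac{3}{4}$. For $y>\frac{4}{7}$, step \textit{ii)} would give $\dot y\leq\frac{27}{16}-\frac{83}{49}<0$.

\textit{iv)} $\Gamma\equiv y^{2}/A\leq\frac{18}{25}$. This ratio vanishes at the centre, since $A\geq n$, and it obeys
\[
\dot\Gamma=\frac{2ny}{A^{2}}\big[3A-2(1+b)y\big]\,.
\]
As $(1+b)^{2}=1+A$, it can grow only where $\Gamma<\frac{9A}{4(1+A)}$. For $\Gamma>\frac{18}{25}$, step \textit{iii)} would give $A<\frac{200}{441}$, and then $\frac{9A}{4(1+A)}<\frac{450}{641}<\Gamma$.

At infinity $A/E\to1$, so that $\Gamma\to2\gamma^{2}/(1+\gamma^{2})$. The last inequality thus becomes (\ref{FLUID}).\vspace{5pt}

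\textit{Discussion.}---In summary, the field equations do restrict the equation-of-state parameters in (\ref{CP}). For the stars of \cite{ChoiPark} we have $\langle\theta\rangle=w_{T}+\half\delta_{H}$, and (\ref{MAIN}) states that
\be
\gppn\simeq\half w_{T}+\quarter\delta_{H}\,,\qquad w_{K}\simeq\half w_{T}-\quarter\delta_{H}\,,
\label{final}
\ee
with errors of at most $4\eta\bar M/M$. For negligible $H$-flux, a weakly gravitating star has $\gppn\simeq1$ only if $(w_{K},w_{T})\simeq(1,2)$. It cannot realise the pair $(\frac{1}{3},0)$. Suppressing the gluon condensate, and with it $\langle\To\rangle$, sends $\gppn$ to zero rather than to one.

The application to the Sun needs one physical input, which is an estimate and not part of the proofs. Suppose that $\bar\rho$, integrated over a baryon, is at most $\kappa$ times the corresponding integral of the mass density $\mu$. Then $\bar M\lesssim\kappa M$, and the central solar potential of about $1.1\times10^{-5}$ makes the error in (\ref{MAIN}) roughly $5\times10^{-5}\kappa^{2}$ or less. The pressure inferred inside the proton~\cite{Burkert} suggests $\kappa$ of order one, whereas $\gppn\simeq1$ with $\langle\theta\rangle\simeq0$ would need $\kappa>100$.

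We close with two remarks. First, the bounds carry over to static stars in Brans--Dicke theory with any $\oBD\geq-1$. Write the Einstein frame metric as $-e^{2V}\rd t^{2}+e^{-2V}q$, and normalise the scalar $\varphi$ as in \cite{DEF}, with the coupling $\alpha=(2\oBD+3)^{-1/2}\leq1$. Then $V\pm\varphi$ take the places of $U$ and $-f$ in (\ref{system}), with $P_{ij}=8\pi T_{ij}$ and
\[
\Delta(V\pm\varphi)=4\pi e^{-2V}\big[(1\pm\alpha)\rho+(1\mp\alpha)T_{i}{}^{i}\big]\,.
\]
If the absolute principal pressures sum to at most $\rho$, all the sources are dominated by $\bar\rho=8\pi e^{-2V}\rho$. The proof of (\ref{MAIN}), which bounds $\int q^{ij}P_{ij}$, then gives $|\Theta|\leq4\eta$ for the ratio of \cite{NC1,NC2} whenever $\eta\leq\frac{1}{25}$. For a spherical fluid with $0\leq3p\leq\rho$, let $\varrho x$ and $\varrho y$ be the enclosed integrals of the energy and of $3p$. Then (\ref{ODE}) holds with $E=\quarter[(x+y)^{2}+\alpha^{2}(x-y)^{2}]$. This lies between $y^{2}$ and $\half(x^{2}+y^{2})$, so the proof of (\ref{FLUID}) gives $\Theta\leq\frac{3}{4}$. No such fluid star approaches the limit $\Theta\to1$.

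Second, we have not excluded the equations (\ref{EDFE}) themselves. Any regular star of GR solves them with $\phi=H=0$, $K_{\mu\nu}=R_{\mu\nu}(g)$ and $\To=R(g)$, and has $\gppn=1$. The open question is whether $\ODD$-symmetric matter can supply the required source, $\langle\theta\rangle\simeq2$. For baryons this concerns the dependence of their mass on the dilaton~\cite{TV,DD}, which we have not computed. By (\ref{MAIN}) it is this one number, and not the pressure, on which the post Newtonian feasibility of the closed string massless sector depends.

\end{document}
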